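\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{coralpha}[thmalpha]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{facts}[thm]{Facts}
\newtheorem{construction}[thm]{Construction}
\newtheorem{nota}[thm]{Notation}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\spann}{span}
\newcommand{\Cs}{\ensuremath{\mathrm{C}^*}}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\Hilb}{\mathsf{Hilb}}
\newcommand{\QSys}{\mathsf{QSys}}
\newcommand{\Corr}{\mathsf{C^*Alg}}
\newcommand{\bbC}{\mathbb C}
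\newcommand{\bbG}{\mathbb G}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}

\begin{document}
\title[Fusion categories and finite index extensions]{Every fusion category acts on a finite index extension of every simple exact \Cs-algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a separable, unital, simple, exact \Cs-algebra of infinite dimension.
We show that every unitary fusion category acts outerly on a simple finite index extension of $A$.
The index can be taken to be the least rank of a module category, and this bound is sharp in the larger class of algebras to which our proof applies.
We also show that for every real $\lambda\geq 4$ there is an irreducible embedding $A\subset M_2(A)$ of Watatani index $\lambda$ with Temperley--Lieb--Jones standard invariant.
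No nuclearity, regularity, or $K$-theoretic hypothesis is needed.
The proofs combine Q-system completion with a construction of outer actions as limits of inner ones.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An \emph{action} of a unitary tensor category $\cC$ on a unital \Cs-algebra $A$ is a unitary tensor functor from $\cC$ to the $A-A$ correspondences.
It is \emph{outer} if it is fully faithful.
Chen, Hern\'andez Palomares, Jones, and Penneys proved that \Cs-algebras are Q-system complete \cite{CHJP22}.
Consequently, an action on $A$ turns each Q-system of $\cC$ into an extension of $A$ of finite Watatani index \cite{Wat90}, and the Morita dual category acts on that extension.
The analytic input to this machine is the action, and this article concerns its existence.

The known answers depend heavily on $A$.
If $A$ is stably finite, the dimensions of a fusion category acting on $A$ must be visible in $K_0(A)$ \cite[Prop.~5.2]{CHJP22}.
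For instance, the Fibonacci category acts neither on the Jiang--Su algebra $\cZ$ nor on $\mathrm{C}^*_r(\mathbb F_2)$.
Further obstructions appear in \cite{EGP21,EJ25}.
Positive results either build an algebra for the given category \cite{HHP20}, or concern algebras covered by the classification program \cite{EJ25,Kit26a}.
The result closest to ours is due to Kitamura \cite{Kit26b}.
He shows that $\Rep(\bbG)$ acts outerly on every classifiable \Cs-algebra when $\bbG$ is a finite quantum group, a compact Lie group, or one of certain free quantum groups of Kac type.

For $\rm II_1$ factors there can be no general existence theorem, since Vaes found factors all of whose finite index bimodules are trivial \cite{Vae08}.
We show that simple exact \Cs-algebras behave in the opposite way.
For fusion categories, \emph{every} obstruction disappears after a finite index extension.

Call a \Cs-algebra \emph{admissible} if it is separable, unital, and exact, and has a faithful irreducible representation whose image contains no non-zero compact operator.
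Every separable, unital, simple, exact \Cs-algebra of infinite dimension is admissible.

\begin{thmalpha}\label{thm:A}
Let $\cC$ be a unitary fusion category, and let $k$ be the rank of a non-zero unitary $\cC$-module category of finite rank, for example the rank of $\cC$.
Every admissible \Cs-algebra $A$ has an outer cocycle action of $\bbZ/k$ such that $\cC$ acts outerly on the twisted crossed product $B=A\rtimes \bbZ/k$.
If $A$ is simple, then so is $B$.
\end{thmalpha}

Thus $\cZ$ and $\mathrm{C}^*_r(\mathbb F_2)$ have simple extensions of index $2$ with Fibonacci symmetry.
By realizing Q-systems over $B$, one sees that every finite depth subfactor has the same standard invariant as some inclusion between finite index extensions of $A$.
The index in Theorem \ref{thm:A} cannot be improved.

\begin{thmalpha}\label{thm:B}
There is an admissible \Cs-algebra $A_0$ with the following property.
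If a unitary tensor category acts on an extension of $A_0$ of index $\lambda<\infty$, then it has a non-zero unitary module category of rank at most $\lambda$.
\end{thmalpha}

So the least index which works for all admissible algebras is exactly the least rank of a $\cC$-module category.
In particular, a unitary fusion category acts on every admissible algebra if and only if it has a unitary fiber functor.

To prove Theorem \ref{thm:A}, we embed $\cC$ into a Morita dual of the representation category of a compact quantum group.
This quantum group is in general infinite, and we must allow it not to be of Kac type.
We then apply Q-system completeness to the following result.

\begin{thmalpha}\label{thm:C}
Let $\bbG$ be a compact quantum group whose reduced \Cs-algebra $C_r(\bbG)$ is separable and exact.
Then $\Rep(\bbG)$ has an outer action $F$ on every admissible \Cs-algebra $A$, with $F(X)=H_X\otimes A$ as a right Hilbert module.
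\end{thmalpha}

Theorem \ref{thm:C} also settles the \Cs-analogue of Jones' problem on irreducible indices above $4$ \cite[Problem 1]{Jon83}, for all admissible algebras at once.

\begin{coralpha}\label{cor:D}
For every admissible $A$ and every real $\lambda\geq4$, there is an irreducible unital embedding $A\subset M_2(A)$ of index $\lambda$ with Temperley--Lieb--Jones standard invariant.
The numbers which occur as the index of an irreducible extension of every simple admissible \Cs-algebra are exactly those in $\{1,2,3\}\cup[4,\infty)$.
\end{coralpha}

Our methods do not address the original problem for the hyperfinite $\rm II_1$ factor, where $[16,\infty)$ is now known to occur \cite{WW26}.

The action in Theorem \ref{thm:C} is a limit of inner cocycle actions.
We deform the implementing unitaries along a path in a large Kirchberg algebra $L\supset A$, and push the whole path back into $A$.
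The second step is possible because the mapping cylinder of $A\subset L$ embeds approximately into $A$ (Proposition \ref{prop:cylinder}).
This embedding combines Voiculescu's proof of the homotopy invariance of quasidiagonality \cite{Voi91} with the use of Kadison transitivity to produce central sequences.
The latter idea appears in various forms in \cite{KOS03,Kir06,ES21}.
The main difficulty is to make the procedure repeatable with ever smaller changes.
We do this by choosing a path which contains its own twist by the regular representation (Step 2 of Proposition \ref{prop:step}).
Exactness enters when we carry this property from the path back to $A$.

\section{Background}

Tensor products of \Cs-algebras are minimal, inclusions are unital, and ucp means unital completely positive.
A map on a \Cs-algebra is applied entrywise to matrices over it.
For $a\in D$, we also write $a$ for $1\otimes a\in M_n\otimes D$.

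\subsection{Actions and Q-systems}

We use the conventions of \cite{CHJP22}.
In particular, $\Corr(A\to A)$ is the category of right $A-A$ correspondences, with relative tensor product $\boxtimes$, and $\Hilb$ is the category of finite dimensional Hilbert spaces.
An \emph{extension of index $\lambda$} is an inclusion $A\subset B$ with a conditional expectation whose Watatani index has norm $\lambda$.
It is \emph{irreducible} if $A'\cap B=\bbC$.

\begin{facts}\label{facts:Q}
Let $F$ be an action of a unitary tensor category $\cC$ on $A$.
\begin{enumerate}[label=(Q\arabic*)]
\item\label{Q:outer}
If $A$ has trivial center, then $F$ is outer if and only if there is no non-zero bimodule map $A\to F(X)$ for any simple $X\not\cong 1$.
This follows from Frobenius reciprocity.
\item\label{Q:real}
The action $F$ induces a $\dag$ 2-functor $\QSys(\cC)\to\Corr$ which sends a Q-system $Q$ to its realization $|F(Q)|$.
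If $F$ is outer, this 2-functor is fully faithful on 2-morphisms \cite[Cor.~C]{CHJP22}.
\item\label{Q:Morita}
Let $Q\in\cC$ be a connected Q-system and $\cE$ the unitary tensor category of $Q-Q$ bimodules.
Then $\widehat Q=Q\otimes Q$ is a Q-system in $\cE$, and $\cC$ is equivalent to the category of $\widehat Q-\widehat Q$ bimodules in $\cE$.
See \cite{Mug03} and \cite[\S3.4]{CHJP22}.
\end{enumerate}
\end{facts}

\subsection{Compact quantum groups and inner actions}

Our reference for compact quantum groups is \cite{NT13}.
An object $X\in\Rep(\bbG)$ is a finite dimensional Hilbert space $H_X$ with a unitary $U_X\in B(H_X)\otimes C_r(\bbG)$, and
\[
(\id\otimes\Delta)(U_X)=(U_X)_{12}(U_X)_{13},
\qquad
U_{X\otimes Y}=(U_X)_{13}(U_Y)_{23}.
\]
We fix a set $\Irr$ of representatives of the simple objects, containing $1$.
The Haar state $h$ satisfies $(\id\otimes h)(U_X)=0$ for $X\in\Irr\setminus\{1\}$.

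\begin{defn}
A \emph{cochain} in a unital \Cs-algebra $D$ is a family of unitaries $u_X\in B(H_X)\otimes D$, $X\in\Irr$, with $u_1=1$.
We extend it to all objects by naturality, so that $u_X$ is a direct sum over the simple summands of $X$.
When $A\subset D$, we put
\[
\alpha^u_X(a):=u_X^*\,a\,u_X\quad(a\in A),
\qquad
c^u_{X,Y}:=u_{X\otimes Y}^*\,(u_X)_{13}(u_Y)_{23}.
\]
The \emph{twist} of $u$ is the cochain $u^U$ in $D\otimes C_r(\bbG)$ given by $u^U_X:=(U_X)_{13}(u_X)_{12}$.
We use the same notation for families indexed by a subset of $\Irr$.
\end{defn}

The two formulas for $U$ have the following consequences.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T:same}
Under $D=D\otimes1$, we have $\alpha^{u^U}=\alpha^u$ and $c^{u^U}=c^u$.
\item\label{T:idem}
The double twist $(u^U)^U$ is the image of $u^U$ under the $*$-homomorphism $\id_D\otimes\Delta^{\rm op}$.
\end{enumerate}

\begin{lem}\label{lem:limit}
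Let $(u^n)$ be a sequence of cochains in $A$.
Suppose that the norm limits $\alpha_X(a)=\lim_n\alpha^{u^n}_X(a)$ and $c_{X,Y}=\lim_n c^{u^n}_{X,Y}$ exist for all $a\in A$ and $X,Y\in\Irr$.
Then $F(X):=H_X\otimes A$, with left action $\alpha_X$ and tensorator $c$, is an action of $\Rep(\bbG)$ on $A$.
\end{lem}
\begin{proof}
By naturality, the limits exist for all objects and are natural.
So we may put $F(T):=T\otimes1$ on morphisms.
We identify $F(X)\boxtimes F(Y)$ with $H_X\otimes H_Y\otimes A$ by $(\eta\otimes a)\boxtimes\xi\mapsto\eta\otimes\alpha_Y(a)\xi$.
The conditions for a unitary tensor functor are then $\alpha_1=\id$, $c_{1,X}=c_{X,1}=1$, and
\begin{align*}
c_{X,Y}\cdot(\id\otimes\alpha_Y)(\alpha_X(a))&=\alpha_{X\otimes Y}(a)\cdot c_{X,Y},\\
c_{X\otimes Y,W}\cdot(\id\otimes\alpha_W)(c_{X,Y})&=c_{X,Y\otimes W}\cdot(1\otimes c_{Y,W}).
\end{align*}
They hold for each $u^n$ by cancellation.
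They pass to the limit because $*$-homomorphisms are completely contractive.
\end{proof}

\subsection{Completely positive maps}

We write $\cO$ for the Cuntz algebra $\cO_2$, and $N:=\cO\otimes\cO$.
The algebra $N$ is simple, nuclear, and purely infinite with $K_1(N)=0$.
Hence the unitary group of each $M_n\otimes N$ is connected.

\begin{facts}
We will use the following results.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F:embed}
Every separable unital exact \Cs-algebra embeds unitally into $\cO$ \cite[Thm.~2.8]{KP00}.
\item\label{F:isom}
Every ucp map $N\to N$ is a point-norm limit of maps $x\mapsto s^*xs$, with $s\in N$ an isometry \cite[Prop.~1.7]{KP00}.
\item\label{F:ext}
Let $\mathcal S$ be an operator system in a unital \Cs-algebra $D$, and let $T:\mathcal S\to M_r$ be a bounded unital self-adjoint map.
Then there is a ucp map $T':D\to M_r$ with $\|T'|_{\mathcal S}-T\|\leq 2(\|\id_{M_r}\otimes T\|-1)$.
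This is \cite[Lem.~1.9]{KP00} combined with Smith's lemma; see also \cite[App.~B]{BO08}.
\item\label{F:Voi}
Two faithful unital representations of a separable \Cs-algebra on separable Hilbert spaces, whose images contain no non-zero compact operators, are approximately unitarily equivalent.
This is Voiculescu's theorem \cite[\S1.7]{BO08}.
\end{enumerate}
\end{facts}

\section{Mapping cylinders embed approximately}

For this section, we fix an admissible algebra $A\subset B(H)$, acting irreducibly and containing no non-zero compact operator.
We also fix a separable simple unital \Cs-algebra $L\supset A$.
The \emph{mapping cylinder} is
\[
Z:=\{f\in C([0,1],L) : f(0)\in A\},
\]
and it contains $A$ as constant functions.
Exactness of $A$ is not used in this section.

\begin{lem}\label{lem:cutoff}
There are ucp maps $b_n:L\to A$ and positive contractions $k_n\in A$ such that $k_n\to0$ strongly, $\|g(k_n)\|\to\|g\|$ for all $g\in C[0,1]$, and
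\begin{equation}\label{eq:cutoff}
[k_n,b_n(x)],\qquad (b_n(xy)-b_n(x)b_n(y))k_n,\qquad (b_n(a)-a)k_n
\end{equation}
tend to $0$ in norm for all $x,y\in L$ and $a\in A$.
\end{lem}
\begin{proof}
Fix $n$, a finite self-adjoint set $\mathcal F\subset L$, and a finite dimensional subspace $H_0\subset H$.
Put $\varepsilon=1/n$.
By separability, it suffices to find $b$ and $k$ with three properties:
the elements \eqref{eq:cutoff} have norm less than $3\varepsilon$ for $x,y\in\mathcal F$ and $a\in\mathcal F\cap A$;
$\|k|_{H_0}\|<\varepsilon$;
and each of $1/n,2/n,\dots,1$ lies within $\varepsilon$ of the spectrum of $k$.

\smallskip\noindent\underline{A finite rank cut-off.}
By \ref{F:Voi}, there is a unital representation $\rho:L\to B(H)$ with $\|\rho(a)-a\|<\varepsilon$ for $a\in\mathcal F\cap A$.
For any finite dimensional $K\subset H$, the convex hull of the finite rank projections whose range contains $K$ includes a quasicentral approximate unit of the compact operators \cite[Thm.~1.2.1]{BO08}.
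So we may recursively choose finite rank positive contractions $e_0,\dots,e_n$ and unit vectors $\zeta_1,\dots,\zeta_n$ such that $\|[e_j,\rho(x)]\|<\varepsilon$ for $x\in\mathcal F$, and
\[
e_0=1\text{ on }H_0,\qquad \zeta_j\perp\ran e_{j-1},\qquad e_j=1\text{ on }\ran e_{j-1}+\bbC\zeta_j .
\]
Then $\kappa:=\frac1n\sum_{j=1}^ne_j-e_0$ is a positive contraction supported on $K:=\ran e_n$.
It vanishes on $H_0$, it satisfies $\kappa\zeta_j=\frac{n-j+1}{n}\zeta_j$, and $\|[\kappa,\rho(x)]\|\leq2\varepsilon$ for $x\in\mathcal F$.

\smallskip\noindent\underline{The map $b$.}
Let $P$ be the projection onto the span of $K$, $\rho(\mathcal F)K$, and $\rho(\mathcal F)\rho(\mathcal F)K$.
By Kadison transitivity, compression maps $A\cap\{P\}'$ onto $B(PH)$.
This surjection onto a matrix algebra has a ucp section $\beta$.
Put $b(x):=\beta(P\rho(x)P)$.
Then $b(x)\zeta=\rho(x)\zeta$ whenever both $\zeta$ and $\rho(x)\zeta$ lie in $PH$.
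For $x,y\in\mathcal F$ and $a\in\mathcal F\cap A$, this gives
\[
[\kappa,b(x)]=[\kappa,\rho(x)],\qquad (b(xy)-b(x)b(y))\kappa=0,\qquad \|(b(a)-a)\kappa\|\leq\varepsilon .
\]

\smallskip\noindent\underline{Moving the cut-off into $A$.}
With $b$ fixed, the finitely many expressions \eqref{eq:cutoff} are linear in the cut-off.
They define a bounded map $T:A\to A^m$, where $A^m$ has the maximum norm.
Regard $B(H)$ as a direct summand of $A^{**}$.
Then $\kappa\in A^{**}$ and $\|T^{**}\kappa\|\leq2\varepsilon$.
Consider the convex set
\[
\{(Tk,\,k|_K-\kappa|_K): k\in A,\ 0\leq k\leq1\}\subset A^m\oplus B(K,H).
\]
By Kaplansky density, its weak$^*$ closure in the bidual contains $(T^{**}\kappa,0)$.
So no non-zero functional separates it from the product of the open balls of radii $3\varepsilon$ and $\varepsilon$.
By the Hahn--Banach theorem, it meets this product.
The resulting $k$ has all three properties, since $K$ contains $H_0$ and the $\zeta_j$.
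\end{proof}

\begin{prop}\label{prop:cylinder}
There are ucp maps $\varphi_n:C([0,1],L)\to L$ with $\varphi_n(Z)\subset A$ such that:
\begin{enumerate}[label=\textup{(Z\arabic*)}]
\item\label{Z:id} $\|\varphi_n(a)-a\|\to0$ for $a\in A$;
\item\label{Z:mult} $\|\varphi_n(ff')-\varphi_n(f)\varphi_n(f')\|\to0$ for $f,f'\in Z$;
\item\label{Z:iso} $\|\varphi_n(f)\|\to\|f\|$ for all $r$ and $f\in M_r\otimes Z$;
\item\label{Z:strong} $\varphi_n(f)\to f(0)$ strongly on $H$ for $f\in Z$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $A_\infty:=\ell^\infty(A)/c_0(A)$.
Lemma \ref{lem:cutoff} gives $k\in A_\infty$ and a ucp map $b:L\to A_\infty$.
The element $k$ commutes with $b(L)$.
It also commutes with $A$, because $ak=b(a)k=kb(a)=ka$.
For $g\in C_0(0,1]$, we have
\[
g(k)b(xy)=g(k)b(x)b(y)\qquad\text{and}\qquad g(k)b(a)=g(k)a.
\]
Hence $g\otimes x\mapsto g(k)b(x)$ extends to a $*$-homomorphism on $C_0((0,1],L)$.
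Together with the identity on $A$, it defines a $*$-homomorphism
\[
\Phi:Z=A+C_0((0,1],L)\longrightarrow A_\infty .
\]
The ideal $C_0((0,1],L)$ is essential in $Z$, and $L$ is simple.
So every non-zero closed ideal of $Z$ contains a non-zero scalar function $g$.
As $\|g(k_n)\|\to\|g\|$, the map $\Phi$ is injective, and it stays injective after passing to any subsequence.
Therefore the norms of any sequence representing $\Phi(f)$, $f\in M_r\otimes Z$, converge to $\|f\|$.

Fix $m$, and let $g_0,\dots,g_m$ be the piecewise linear partition of unity with $g_j(i/m)=\delta_{ij}$.
Define ucp maps
\[
\varphi_{m,n}(f):=g_0(k_n)^{1/2}f(0)g_0(k_n)^{1/2}+\sum_{j=1}^m g_j(k_n)^{1/2}\,b_n(f(j/m))\,g_j(k_n)^{1/2}.
\]
They send $Z$ into $A$.
For $f\in Z$, the sequence $(\varphi_{m,n}(f))_n$ represents $\Phi(f_m)$, where $f_m:=\sum_jg_jf(j/m)$.
It converges strongly to $f(0)$, because $k_n\to0$ strongly.
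Moreover $f_m\to f$ uniformly as $m\to\infty$.
So any finite part of \ref{Z:id}--\ref{Z:strong} holds to any given accuracy if we take first $m$ and then $n$ large.
A diagonal sequence completes the proof.
\end{proof}

\begin{lem}\label{lem:inverse}
Let $Z_0\subset Z$ be a unital \Cs-subalgebra, and $\theta:Z_0\to D$ a unital $*$-homomorphism into a nuclear \Cs-algebra.
Fix an inclusion $A\subset N$.
Then there are ucp maps $\psi_n:N\to D$ with $\psi_n(\varphi_n(f))\to\theta(f)$ for all $f\in Z_0$.
\end{lem}
\begin{proof}
Let $\mathcal S\subset Z_0$ be a finite dimensional operator system, and let $\varepsilon>0$.
Since $D$ is nuclear, there are ucp maps $\gamma:Z_0\to M_r$ and $\beta:M_r\to D$ with $\|(\beta\gamma-\theta)|_{\mathcal S}\|<\varepsilon$.
The convergence in \ref{Z:iso} is uniform on the unit sphere of $M_r\otimes\mathcal S$.
So for large $n$, the map $T_n:=\gamma\circ(\varphi_n|_{\mathcal S})^{-1}$ is defined on the operator system $\varphi_n(\mathcal S)\subset N$, and $\|\id_{M_r}\otimes T_n\|\to1$.
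Let $T_n':N\to M_r$ be given by \ref{F:ext}.
Then $\|(\beta T_n'\varphi_n-\theta)|_{\mathcal S}\|<\varepsilon$ for all large $n$.
Now let $\mathcal S$ grow and $\varepsilon$ shrink.
\end{proof}

\section{Outer actions as limits of inner actions}

In this section we prove Theorem \ref{thm:C}.
We fix $\bbG$ and $A\subset B(H)$ as in its statement.
By \ref{F:embed}, we may also fix embeddings $A\subset\cO$ and $C_r(\bbG)\subset\cO$.
Then
\[
A=A\otimes1\subset A\otimes C_r(\bbG)\subset N .
\]

\subsection{Saturated cochains}

\begin{nota}
Below, $E$ denotes a finite set of unitaries in $A$, and $S$ denotes a finite subset of $\Irr$ containing $1$.
Let $u,v$ be families, defined at least on $S$, in a \Cs-algebra containing $A$.
We write $d_{E,S}(u,v)$ for the largest of the numbers
\[
\|\alpha^u_X(a)-\alpha^v_X(a)\|\qquad\text{and}\qquad\|c^u_{X,Y}-c^v_{X,Y}\|.
\]
In the first, $a\in E$ and $X\in S$.
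In the second, $X,Y\in S$ are such that all simple summands of $X\otimes Y$ lie in $S$.
\end{nota}

\begin{defn}
A cochain $u$ in $A$ is \emph{$(E,S,\varepsilon)$-saturated} if there is an isometry $s\in N$ with
\[
\|as-sa\|\leq\varepsilon\quad(a\in E),\qquad \|u_Xs-su^U_X\|\leq\varepsilon\quad(X\in S).
\]
\end{defn}

Let $x,y$ be unitaries and $s$ an isometry.
We will use the elementary estimates
\begin{equation}\label{eq:elementary}
\|x^*s-sy^*\|=\|xs-sy\|,\qquad \|s^*xs-y\|\leq\|xs-sy\|\leq\sqrt{2\|s^*xs-y\|}.
\end{equation}

Saturation has two uses.
The first is that it keeps $u$ away from the span of $E$.

\begin{lem}\label{lem:far}
Let $X\in S\setminus\{1\}$, let $\eta\in H_X$ be a unit vector, and let $\xi\in H_X\otimes\spann E$.
For all sufficiently small $\varepsilon$, every $(E,S,\varepsilon)$-saturated cochain satisfies $\|u_X^*(\eta\otimes1)-\xi\|>1/3$.
\end{lem}
\begin{proof}
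Call this norm $d$.
Clearly $d\geq1-\|\xi\|$.
Compressing by $s$ gives
\[
d\geq\|(u^U_X)^*(\eta\otimes1)-\xi\|-C\varepsilon,
\]
where $C$ depends only on $\xi$ and $E$.
Slicing the last leg with the Haar state kills $(u_X^U)^*$ and fixes $\xi$.
Hence $d\geq\|\xi\|-C\varepsilon$, and so $2d\geq1-C\varepsilon$.
\end{proof}

\subsection{Improving a saturated cochain}

The second use is that saturation can be improved without limit, at a cost which depends only on the old tolerance.

\begin{prop}\label{prop:step}
Let $u$ be $(E,S,\varepsilon)$-saturated, with $0<\varepsilon\leq1/2$.
Let $E'\supset E$, $S'\supset S$, and $\varepsilon'>0$ be arbitrary.
Then there is an $(E',S',\varepsilon')$-saturated cochain $u'$ in $A$ with
\[
d_{E,S}(u,u')\leq20\varepsilon .
\]
We may take $u'_X=u_X$ for $X\notin S'$.
For $X\in S'$, we may take $u'_X$ in any prescribed strong$^*$ neighborhood of $u_X$ in $B(H_X\otimes H)$.
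\end{prop}

\begin{proof}
All families in Steps 1 and 2 are indexed by $S'$.

\smallskip\noindent\underline{Step 1: A path which reaches the twist.}
We construct a norm continuous path $v(t)$, $t\in[0,1]$, of unitary families in $M_2(N)$ with $v(t)_1=1$ and
\begin{equation}\label{eq:path}
v(0)=u\oplus u,\qquad v(1)=w\oplus u^U,\qquad d_{E,S}(u,v(t))\leq16\varepsilon .
\end{equation}
Here $w$ is some unitary family in $N$, and $A$ sits diagonally in $M_2(N)$.

Let $s$ witness saturation, and put $p=ss^*$.
For $0\leq\vartheta\leq\pi/2$, consider the unitary
\[
R_\vartheta:=\begin{pmatrix}1-p+(\cos\vartheta)p&-(\sin\vartheta)s\\(\sin\vartheta)s^*&\cos\vartheta\end{pmatrix},
\]
and put $r(\vartheta):=R_\vartheta(u\oplus u)R_\vartheta^*$.
If $x$ is unitary and $\|[x,s]\|\leq\delta$, then $\|[x\oplus x,R_\vartheta]\|\leq3\delta$.
Each $\alpha^u_X(a)$ and $c^u_{X,Y}$ occurring in $d_{E,S}$ is a product of three unitaries, and $s$ intertwines each factor with its twisted version within $\varepsilon$.
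By \ref{T:same}, these products commute with $s$ within $3\varepsilon$.
So they commute with $R_\vartheta$ within $9\varepsilon$, while each $a\in E$ commutes with $R_\vartheta$ within $3\varepsilon$.
Since
\[
\alpha^{r(\vartheta)}_X(a)=R_\vartheta u_X^*R_\vartheta^*\,a\,R_\vartheta u_XR_\vartheta^*
\qquad\text{and}\qquad
c^{r(\vartheta)}_{X,Y}=R_\vartheta c^u_{X,Y}R_\vartheta^*,
\]
we obtain $d_{E,S}(u,r(\vartheta))\leq12\varepsilon$.

At the end of this rotation,
\[
r(\pi/2)_X=\begin{pmatrix}(1-p)u_X(1-p)+su_Xs^*&(1-p)u_Xs\\ s^*u_X(1-p)&s^*u_Xs\end{pmatrix}.
\]
Let $X\in S$.
The off-diagonal entries have norm at most $\varepsilon$, and the lower right entry is within $\varepsilon$ of $u^U_X$.
As the matrix is unitary, its upper left entry is invertible and lies within $\varepsilon^2$ of its polar part $w_X$.
Thus $\|r(\pi/2)_X-w_X\oplus u_X^U\|\leq2\varepsilon$.
We continue to $w_X\oplus u^U_X$ along an exponential path which stays within $2\varepsilon$ of $r(\pi/2)_X$.
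This moves the $\alpha$-terms by at most $4\varepsilon$ and the $c$-terms by at most $6\varepsilon$.
The totals are $16\varepsilon$ and $15\varepsilon$ respectively.

For $X\in S'\setminus S$, put $w_X=u_X$ and take any path of unitaries from $u_X\oplus u_X$ to $u_X\oplus u_X^U$.
These components do not enter $d_{E,S}$.
After reparametrization, we have \eqref{eq:path}.

\smallskip\noindent\underline{Step 2: A path which contains its own twist.}
Write $M_2(N)=\cO\otimes M_2(\cO)$, and put
\[
L:=\cO\otimes M_2(\cO)\otimes M_2(\cO),\qquad q:=1\otimes1\otimes(0\oplus1),
\]
with $A$ in the first leg.
Let $i:M_2(N)\to L$ be the embedding into the first and third legs.
Let
\[
j:M_2(N)\otimes C_r(\bbG)\to qLq,\qquad j(x\otimes y):=x\otimes(0\oplus y).
\]
We define a path $V$ of unitary families in $L$, parametrized by $[0,2]$, by
\[
V(t):=i(v(t)),\qquad V(1+t):=(1-q)\,i(v(1))+j(v(t)^U)\qquad(0\leq t\leq1).
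\]
By \eqref{eq:path}, $q$ commutes with $i(v(1))$ and $q\,i(v(1))=j(v(0)^U)$.
So $V$ is continuous.
By \eqref{eq:path} and \ref{T:same},
\begin{equation}\label{eq:V}
V(0)=u,\qquad d_{E,S}(u,V(t))\leq16\varepsilon\quad(0\leq t\leq2).
\end{equation}

Let $\pi$ be any $*$-polynomial in the matrix entries of a family, with coefficients in $A$.
We claim that
\begin{equation}\label{eq:dominate}
\sup_{0\leq t\leq2}\|\pi(V(t)^U)\|\;\leq\;\sup_{0\leq t\leq1}\|\pi(v(t)^U)\|\;\leq\;\sup_{0\leq t\leq2}\|\pi(V(t))\| .
\end{equation}
The second inequality holds because $j$ is injective and $j(v(t)^U)$ is a direct summand of $V(1+t)$, cut out by a projection commuting with $A$.
For the first, let $0\leq t\leq1$.
The family $V(t)^U$ is a copy of $v(t)^U$.
The family $V(1+t)^U$ is the direct sum of a summand of a copy of $v(1)^U$ and a copy of $(v(t)^U)^U$.
By \ref{T:idem}, the latter is the image of $v(t)^U$ under a $*$-homomorphism fixing $A$.
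This proves \eqref{eq:dominate}.

Rescale $[0,2]$ to $[0,1]$.
The entries of $V$ lie in the mapping cylinder $Z$ of $A\subset L$.
Let $Z_0\subset Z$ be generated by them and $A$.
By \eqref{eq:dominate}, there is a $*$-homomorphism
\[
\theta:Z_0\to C([0,1],L)\otimes\cO,\qquad\theta(a)=a\otimes1,\qquad\theta(V_X)=V^U_X .
\]

\smallskip\noindent\underline{Step 3: Returning to $A$.}
The algebra $L$ is separable and simple, so Proposition \ref{prop:cylinder} provides maps $\varphi_n$.
For $X\in S'$, the matrices $\varphi_n(V_X)$ are asymptotically unitary by \ref{Z:mult}.
For large $n$, let $u^{(n)}_X\in B(H_X)\otimes A$ be their polar parts, so that $\|u^{(n)}_X-\varphi_n(V_X)\|\to0$.
Put $u^{(n)}_X=u_X$ for $X\notin S'$.
By \ref{Z:id}, \ref{Z:mult}, and \eqref{eq:V},
\[
\limsup_n d_{E,S}(u,u^{(n)})\leq16\varepsilon .
\]
By \ref{Z:strong}, $u^{(n)}_X\to u_X$ in the strong$^*$ topology.

It remains to prove saturation.
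The target of $\theta$ is nuclear, so Lemma \ref{lem:inverse} gives ucp maps $\psi_n:N\to C([0,1],L)\otimes\cO$ with $\psi_n\varphi_n\to\theta$ on $Z_0$.
Let $\sigma:L\to\cO$ be the slice of the last two legs by a state.
It is the identity on $A$.
Put
\[
\Psi_n:=(\sigma\varphi_n\otimes\id_\cO)\circ\psi_n:N\to N .
\]
Then $\Psi_n(a)\to a$ for $a\in A$.
Since $\varphi_n(V_X)$ has entries in $A$, we have
\[
(\sigma\varphi_n\otimes\id)(V_X^U)=(U_X)_{13}\,\varphi_n(V_X)_{12}.
\]
Hence $\|\Psi_n(u^{(n)}_X)-(u^{(n)})^U_X\|\to0$ for $X\in S'$.
Fix a large $n$.
By \ref{F:isom}, we can approximate $\Psi_n$ by compression with an isometry, on $E'$ and on the entries of the $u_X^{(n)}$ with $X\in S'$.
By \eqref{eq:elementary}, the cochain $u':=u^{(n)}$ is $(E',S',\varepsilon')$-saturated.
\end{proof}

\subsection{Passing to the limit}

\begin{proof}[Proof of Theorem \ref{thm:C}]
We may assume that $\bbG$ is non-trivial.
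Choose a sequence of triples $(X_n,\eta_n,\xi_n)$, $n\geq1$, where $X_n\in\Irr\setminus\{1\}$, $\eta_n\in H_{X_n}$ is a unit vector, and $\xi_n\in H_{X_n}\otimes A$.
We require that for each $X\neq1$, the pairs $(\eta_n,\xi_n)$ with $X_n=X$ are dense among all such pairs.
Choose increasing sequences $E_n$ and $S_n$, starting with $E_0=\emptyset$ and $S_0=\{1\}$, such that
\[
X_n\in S_n\qquad\text{and}\qquad\xi_n\in H_{X_n}\otimes\spann E_n .
\]
Then $\bigcup_n S_n=\Irr$, and $\bigcup_n E_n$ has dense span in $A$.
Choose $\varepsilon_n\leq2^{-n-1}$, small enough when $n\geq1$ for Lemma \ref{lem:far} to apply to the $n$-th triple.

The cochain $u^0=1$ is $(E_0,S_0,\varepsilon_0)$-saturated, with $s=1$.
Proposition \ref{prop:step} recursively gives $(E_n,S_n,\varepsilon_n)$-saturated cochains $u^n$ with
\[
d_{E_n,S_n}(u^n,u^{n+1})\leq20\varepsilon_n .
\]
Once $u^n$ is chosen, Lemma \ref{lem:far} gives a unit vector $\zeta_n\in H$ such that
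\begin{equation}\label{eq:witness}
\|(u^m_{X_n})^*(\eta_n\otimes\zeta_n)-\xi_n\zeta_n\|>1/3
\end{equation}
holds for $m=n$.
This is a strong$^*$ open condition on $u^m_{X_n}$.
By the last clause of Proposition \ref{prop:step}, we can keep it for all $m\geq n$.
By the same clause, we can make each sequence $(u^m_X)_m$ strong$^*$ Cauchy.
Its limit $u^\infty_X\in B(H_X\otimes H)$ is unitary.

Since $\sum_n\varepsilon_n<\infty$, Lemma \ref{lem:limit} applies and gives an action $F$.
On $H_X\otimes H$, we have $\alpha_X(a)=(u_X^\infty)^*a\,u^\infty_X$.

Let $X\in\Irr\setminus\{1\}$.
A bimodule map $A\to F(X)$ is given by a vector $\xi\in H_X\otimes A$ with $\alpha_X(a)\xi=\xi a$ for all $a\in A$.
Then $u_X^\infty\xi:H\to H_X\otimes H$ commutes with $A$.
By irreducibility, it equals $\eta\otimes1$ for some $\eta\in H_X$.
Suppose $\xi\neq0$, and scale so that $\|\eta\|=1$.
Then $(u_X^\infty)^*(\eta\otimes1)=\xi$.
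But \eqref{eq:witness} gives
\[
\|(u_X^\infty)^*(\eta_n\otimes1)-\xi_n\|\geq1/3\qquad\text{whenever }X_n=X,
\]
and the pairs $(\eta_n,\xi_n)$ come arbitrarily close to $(\eta,\xi)$.
This is a contradiction.
As $A$ has trivial center, $F$ is outer by \ref{Q:outer}.
\end{proof}

\section{Induced actions on finite index extensions}

We first recall face algebras, which we need in order to check exactness.
We then prove Theorem \ref{thm:A} in \S\ref{sec:fusion}, Corollary \ref{cor:D} in \S\ref{sec:index}, and Theorem \ref{thm:B} in \S\ref{sec:sharp}.

\subsection{Face algebras}

Let $\cT$ be a unitary multitensor category.
A unitary module category with finite set of simple objects $I$ amounts to a unitary tensor functor $\omega$ from $\cT$ to finite dimensional $I\times I$-graded Hilbert spaces.
Assume $\omega$ is faithful.
Tannaka--Krein reconstruction gives the \emph{face algebra}
\[
\cP(\cT)=\bigoplus_{X\in\Irr(\cT)}\omega(X)^*\otimes\omega(X),
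\]
which is spanned by matrix coefficients.
Write $\cP_X$ for the span of the coefficients of an object $X$.

\begin{facts}\label{facts:face}
The following are proved in \cite{Hay96,DCT15}.
\begin{itemize}
\item
$\cP(\cT)$ is a unital $*$-algebra, with $\spann\cP_X\cP_Y=\cP_{X\otimes Y}$ and $\cP_X^*=\cP_{\overline X}$.
The coefficients of $X$ in a homogeneous orthonormal basis are the entries of a partial isometry.
\item
$\cP_1$ is a finite dimensional commutative \Cs-algebra.
Let $\mathbb E$ be the projection onto $\cP_1$ along the other summands.
The Haar functional $\phi$ satisfies $\phi=\phi\circ\mathbb E$.
It is positive and faithful, and there is an algebra automorphism $\mu$ with $\phi(xy)=\phi(\mu(y)x)$.
\item
If $I$ is a point, then $\cT=\Rep(\bbG)$ for a compact quantum group $\bbG$, and $(\cP(\cT),\phi)$ is its Hopf $*$-algebra with the Haar state.
\end{itemize}
\end{facts}

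The GNS representation of $\phi$ is bounded by the first item.
We write $C_r(\cT)$ for the resulting \Cs-completion.
The functional $\phi$ remains faithful on it.
Indeed, if $\phi(x^*x)=0$, then $\phi(y^*x^*xy)=\phi(\mu(y)y^*x^*x)=0$ for all $y\in\cP(\cT)$, so $x=0$.
Hence $\mathbb E$ extends to a faithful conditional expectation $C_r(\cT)\to\cP_1$.

\subsection{Fusion categories}\label{sec:fusion}

Let $\cC$ be a unitary tensor category with countably many simple objects, equipped with a unitary module category of finite rank $k\geq1$.
Equivalently, $\cC$ acts on the \Cs-algebra $\bbC^k$.

\begin{construction}\label{con:G}
Let $\cK:=\cC*\Hilb(\bbZ/k)$ be the free product \cite{Val20}.
It contains both factors as full subcategories.
Its simple objects are the alternating tensor products of non-trivial simple objects of the two factors.
Let $\bbZ/k$ act on $\bbC^k$ by cyclic permutation.
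The actions of the two factors combine to an action of $\cK$ on $\bbC^k$, in which a word acts by the relative tensor product of its letters.

Let $Q:=\bbC[\bbZ/k]\in\cK$ be the group algebra Q-system, and let $\cE$ be the category of $Q-Q$ bimodules in $\cK$.
The realization of $Q$ over $\bbC^k$ is $\bbC^k\rtimes\bbZ/k\cong M_k$.
By \ref{Q:real}, $\cE$ acts on $M_k$.
Since $M_k$ is Morita equivalent to $\bbC$, this is a unitary fiber functor.
Thus $\cE=\Rep(\bbG)$ for a compact quantum group $\bbG$ with $C_r(\bbG)$ separable.
\end{construction}

\begin{lem}\label{lem:exact}
If $C_r(\cC)$ is exact, then so is $C_r(\bbG)$.
\end{lem}
\begin{proof}
The algebra $\cP(\cK)$ is generated by $\cP(\cC)$ and $\cP(\Hilb(\bbZ/k))$, which share the subalgebra $\cP_1$.
Consider an alternating product of coefficients of non-trivial simple objects of the two factors.
It is a coefficient of a non-trivial simple object of $\cK$, so $\mathbb E$ kills it.
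Thus the two subalgebras are free over $\cP_1$.
Since $\mathbb E$ is faithful, $C_r(\cK)$ is the reduced amalgamated free product of $C_r(\cC)$ and a finite dimensional algebra.
It is exact by Dykema's theorem that such products preserve exactness \cite{Dyk04}.

Now let $\cT=(\cT_{ab})_{a,b\in\{0,1\}}$ be the multitensor category of all bimodules between the Q-systems $1$ and $Q$ in $\cK$.
Thus $\cT_{00}=\cK$ and $\cT_{11}=\cE$.
By \ref{Q:real}, $\cT$ acts on $\bbC^k\oplus M_k$, so it has a module category of rank $k+1$.
Let $p_a$ be the unit of the subalgebra $\cP(\cT_{aa})\subset\cP(\cT)$.
Then $p_a\cP(\cT)p_b$ is spanned by the coefficients of $\cT_{ab}$, and $\mathbb E$ restricts to the corresponding expectation on each diagonal corner.
By faithfulness,
\[
p_0C_r(\cT)p_0=C_r(\cK)\qquad\text{and}\qquad p_1C_r(\cT)p_1=C_r(\bbG).
\]
If $Y\in\cT_{01}$ is non-zero, then $\overline Y\otimes Y$ contains the unit object of $\cE$.
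Hence $p_1\in\spann\cP_{\overline Y}\,p_0\,\cP_Y$, and $p_0$ is full.
Exactness passes through Morita equivalence and to subalgebras, so $C_r(\bbG)$ is exact.
\end{proof}

When $\cC$ is fusion, $C_r(\cC)$ is finite dimensional.
So the next result contains Theorem \ref{thm:A}.

\begin{thm}
Suppose $C_r(\cC)$ is exact, and let $A$ be admissible.
Then $\cC$ acts outerly on the twisted crossed product $B$ of $A$ by an outer cocycle action of $\bbZ/k$.
If $A$ is simple, so is $B$.
\end{thm}
\begin{proof}
By Lemma \ref{lem:exact} and Theorem \ref{thm:C}, the category $\cE$ has an outer action $F$ on $A$.
Let $\widehat Q\in\cE$ be the dual Q-system, and put $B:=|F(\widehat Q)|$.
By \ref{Q:Morita} and \ref{Q:real}, $\cK$ acts outerly on $B$.
Hence so does its full subcategory $\cC$.

The Q-system $\widehat Q$ lies in the category of $Q-Q$ bimodules in $\Hilb(\bbZ/k)$, which is $\Rep(\bbZ/k)$.
There it is the function algebra $\bigoplus_\chi\chi$, the sum running over the $k$ characters.
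So $B=\bigoplus_\chi F(\chi)$ is strongly graded by a cyclic group of order $k$, with unit component $A$.
Invertible objects have one dimensional fibers, so each $F(\chi)$ is $A$ as a right Hilbert module.
Thus $F(\chi)=v_\chi A$ for an isometry $v_\chi\in B$, which is unitary because the grading is strong.
Therefore $B$ is a twisted crossed product.
The automorphisms $\operatorname{Ad}v_\chi$ of $A$, $\chi\neq1$, are outer because $F$ is.

Finally, $B$ has trivial center, since it carries an outer action of a category with simple unit.
If $A$ is simple, its finite index extension $B$ is a finite direct sum of simple algebras \cite{Izu02}.
Hence $B$ is simple.
\end{proof}

\subsection{Index values}\label{sec:index}

\begin{proof}[Proof of Corollary \ref{cor:D}]
Write $\lambda=(q+q^{-1})^2$ with $0<q\leq1$.
The algebra $C(SU_q(2))$ is of type I, and hence exact.
So Theorem \ref{thm:C} gives an outer action $F$ of $\Rep(SU_q(2))$ on $A$.
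The fundamental object $X$ has $\dim H_X=2$ and categorical dimension $q+q^{-1}$.
The Q-system $X\otimes\overline X$ is realized by the inclusion
\[
\alpha_X(A)\subset\End(F(X)_A)=M_2(A).
\]
Its Watatani index is the square of the categorical dimension, which is $\lambda$ \cite{KPW04}.
Its higher relative commutants are the endomorphism algebras of the bimodules $F(X\otimes\overline X\otimes X\otimes\cdots)$, and likewise with $X$ and $\overline X$ exchanged.
As $F$ is fully faithful, these are the Temperley--Lieb--Jones algebras.
In particular, the inclusion is irreducible.

The indices $1,2,3$ occur by the crossed products in Theorem \ref{thm:A}, applied to $\Hilb(\bbZ/k)$ as a module over itself.
Conversely, let $\cZ\subset B$ be irreducible of index $\lambda<4$.
Its principal graph has norm less than $2$, so it is finite.
Hence the $\cZ-\cZ$ bimodule $B$ generates a fusion category acting on $\cZ$, in which it has Frobenius--Perron dimension $\lambda$.
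Since $(K_0(\cZ),[1])=(\bbZ,1)$, \cite[Prop.~5.2]{CHJP22} forces $\lambda\in\bbZ$.
\end{proof}

\subsection{The index is optimal}\label{sec:sharp}

Let $\Gamma=SL(2,\bbQ)\ltimes\bbQ^2$ act on $(\Omega,\nu)=(\Omega_0,\nu_0)^{\bbQ^2}$, where $\Omega_0$ has two atoms of unequal weight.
This action is essentially free.
Vaes proved that for a suitable scalar $2$-cocycle, every finite index bimodule over the twisted crossed product $\rm II_1$ factor $M=L^\infty(\Omega)\rtimes\Gamma$ is a multiple of the trivial bimodule \cite[Rem.~2.6 and Cor.~2.7]{Vae08}.
Let $(\ell_g)_{g\in\Gamma}$ be the canonical unitaries of $M$, and $\tau$ its trace.

\begin{lem}\label{lem:A0}
The factor $M$ has a weakly dense admissible \Cs-subalgebra $A_0$ with a unique tracial state.
\end{lem}
\begin{proof}
The set $\bbQ^2$ has no $\Gamma$-invariant mean.
Indeed, such a mean would vanish at the origin, and so would give an $SL(2,\bbZ)$-invariant probability measure on the real projective line.
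By \cite{KT08}, the action on $\Omega$ has spectral gap.
By \cite{Ros81}, $\nu$ is then the only invariant state on $L^\infty(\Omega)$.
So by the Hahn--Banach theorem, each $f-\nu(f)$ is a norm limit of linear combinations of functions $f'-g\cdot f'$.
By freeness, each $g\neq e$ admits a finite partition of unity by projections $p_i\in L^\infty(\Omega)$ with $p_i\,(g\cdot p_i)=0$.

By repeatedly adjoining countably many functions, we obtain a separable, unital, weakly dense, $\Gamma$-invariant \Cs-subalgebra $D\subset L^\infty(\Omega)$ with two properties.
It contains such a partition for each $g\neq e$.
For each $f\in D$, the functions $f'$ above can be taken in $D$.
Let $A_0$ be generated by $D$ and the $\ell_g$.
A tracial state on $A_0$ is $\Gamma$-invariant on $D$, so it restricts to $\nu$.
It kills $f\ell_g$ for $g\neq e$, because $p_if\ell_gp_i=0$.
Hence it equals $\tau$.

The algebra $A_0$ is the reduced twisted crossed product of $D$ by $\Gamma$.
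It is exact because linear groups are exact \cite{GHW05}.
Being weakly dense in a factor, $A_0$ is prime.
As it is separable, it has a faithful irreducible representation.
If the image contained a non-zero compact operator, then $A_0$ would contain a non-zero projection $p$ with $pA_0p=\bbC p$.
This is impossible, since $M$ has no minimal projections.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $A_0$ be as in Lemma \ref{lem:A0}.
A dualizable $A_0-A_0$ correspondence $Y$ is finitely generated projective as a right module \cite{KPW04}.
So it is given by a unital $*$-homomorphism $\rho:A_0\to pM_n(A_0)p$.
The trace $(\operatorname{Tr}\otimes\tau)\circ\rho$ is a multiple of $\tau$, so $\rho$ extends normally to $M$.
Therefore $Y\mapsto Y\boxtimes_{A_0}M$ is a unitary tensor functor from dualizable correspondences over $A_0$ to finite index bimodules over $M$.
By Vaes' theorem, this is a unitary fiber functor $\omega$.

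Let $A_0\subset B$ have index $\lambda$, and suppose $\cC$ acts on $B$.
The correspondence $Q={}_{A_0}B_{A_0}$ is a \Cs-Frobenius algebra with multiplication $m$ and unit $i$, where $i^\dag i=1$ and $\|mm^\dag\|=\lambda$.
After normalization it is a Q-system, and it is equivalent to $1_B$ in $\QSys(\Corr)$ \cite[\S\S3.1--3.2]{CHJP22}.
So restriction gives a unitary tensor functor from $\cC$ to $Q-Q$ bimodules in dualizable $A_0-A_0$ correspondences.
Applying $\omega$ and realizing, we get an action of $\cC$ on the non-zero finite dimensional \Cs-algebra $|\omega(Q)|$.
Its modules form a $\cC$-module category of rank at most $\dim\omega(Q)$.

The morphisms $i^\dag m$ and $m^\dag i$ solve the conjugate equations for $Q$, and both have norm at most $\sqrt\lambda$.
In $\Hilb$, the product of the norms of any solution is at least the dimension.
Hence $\dim\omega(Q)\leq\lambda$.
\end{proof}

We close with two questions which our arguments leave open.

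\begin{quest}
Do Theorems \ref{thm:A} and \ref{thm:C} hold for separable simple \Cs-algebras which are not exact?
\end{quest}

Proposition \ref{prop:cylinder} holds for these algebras, but the proof of Proposition \ref{prop:step} needs the nuclear ambient algebra $N$.

\begin{quest}
Can the algebra $A_0$ in Theorem \ref{thm:B} be chosen simple?
\end{quest}

\end{document}
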